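\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\U}{U'_q({\rm so}_4)}
\newcommand{\p}[1]{\langle #1\rangle}
\newcommand{\m}[1]{\{#1\}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ii}{{\rm i}}
\newcommand{\sect}[1]{\bigskip\noindent{\sf #1}\par\nopagebreak\medskip}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\noindent
{\bf A SHORT PROOF OF THE CLASSIFICATION THEOREM\\
FOR REPRESENTATIONS OF THE ALGEBRA $\U$}

\vskip 20pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Havl\'\i\v cek, Klimyk and Po\v sta proved that, for $q$ not a root of
unity, every irreducible finite dimensional representation of $\U$ is of
the classical or of the nonclassical type. We give a short proof, which
also yields the existence of these representations and complete
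reducibility. Written in terms of shift operators, the defining relations
are governed by one quadratic polynomial. Factoring it produces two
commuting actions of $U_q({\rm sl}_2)$ on the double of any finite
dimensional representation. The textbook theory of $U_q({\rm sl}_2)$ is
the only result we quote.
\end{abstract}

\sect{1. INTRODUCTION}

Gavrilik and Klimyk [1] deformed $U({\rm so}_n)$ starting from its
presentation by skew-symmetric generators. For $n=4$ their algebra $\U$ is
the complex unital algebra with generators $I_{21},I_{32},I_{43}$, in which
$I_{21}$ commutes with $I_{43}$ and
$$
I^2I'-(q+q^{-1})II'I+I'I^2=-I'
$$
whenever one of $I,I'$ is $I_{32}$ and the other is $I_{21}$ or $I_{43}$.

For $q$ not a root of unity, its irreducible finite dimensional
representations were classified by Havl\'\i\v cek, Klimyk and Po\v sta
[2, Theorem 4]. Their proof rests on the classification [3] and complete
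reducibility [4] of representations of $U'_q({\rm so}_3)$, a Wigner--Eckart
theorem, a Poincar\'e--Birkhoff--Witt basis and two explicit Casimir
elements. The two types of representations are treated separately, and
complete reducibility takes a further case analysis. Iorgov and Klimyk [5]
extended the results to all $n$, quoting the cases $n=3,4$. Wenzl [6]
recovered the classification by means of Verma modules. He first works out
those of $U'_q({\rm so}_3)$, including the ones without a weight basis,
and then passes to $\U$. Watanabe [7] developed a highest weight theory in
which $q$ is an indeterminate and the modules are assumed to have a weight
decomposition of the classical type.

The proof below uses none of these results. It needs no prior knowledge
that $I_{21}$ and $I_{43}$ are diagonalizable, and it treats both types at
once. It has three steps.
\medskip

(I) If $I_{32}$ is a sum of four shift operators, then the defining
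relations say that four points lie on a line. This determines the products
of opposite shifts through one quadratic polynomial $P$ with central
coefficients (section 3). Read backwards, the same statement constructs
the representations (section 4).

(II) On the double of any finite dimensional representation, $I_{32}$ is
such a sum (section 5).

(III) Dividing the raising operators by linear factors of $P$ gives two
commuting actions of $U_q({\rm sl}_2)$. Classification and complete
reducibility follow together (section 6).
\medskip

\noindent
In this way we obtain Theorems 2--5 of [2]. We do not discuss tensor
products or the injectivity of the homomorphism constructed there.

Several ingredients are known. The representations, and shift operators
depending on the weight, are in [2]; step (III) amounts to inverting the
homomorphism of that paper. Adjoining Laurent variables and splitting the
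generators and relations into weight components is done in [7] for weight
modules. Difference operators for the closely related skein algebra of the
twice-punctured torus appear in [8]. Lemma 1 uses a highest weight vector
in the sense of [6] and the $q$-ultraspherical difference operator,
familiar from the Askey--Wilson algebra (see [9]). What appears to be new
is the collinearity argument, the doubling, and the resulting reduction of
an arbitrary representation to $U_q({\rm sl}_2)$.

Throughout, $q$ is a nonzero complex number which is not a root of unity,
and $q^{1/2}$ is fixed.

\sect{2. THE ALGEBRAS $\U$ AND $U_q({\rm sl}_2)$}

Write $\p x=x+x^{-1}$ and $\m x=x-x^{-1}$. For numbers, $\p x=\p y$ holds
exactly when $x=y^{\pm1}$. For commuting variables we have
\begin{gather}
\p{xy}-\p{x/y}=\m x\m y,\quad
\p{xy}+\p{x/y}=\p x\p y,\quad
\m{xy}+\m{x/y}=\m x\p y, \label{trig}\\
s^2-\p q\,s\,\p x+\p x^2+\m q^2=(s-\p{qx})(s-\p{x/q}). \label{conic}
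\end{gather}
Put $a=\m qI_{21}$, $b=\m qI_{32}$, $c=\m qI_{43}$ and
$\rho(g,h)=g^2h-\p q\,ghg+hg^2+\m q^2h$. The defining relations of $\U$
become
\begin{equation}\label{rel}
ac=ca,\qquad \rho(a,b)=\rho(c,b)=0,\qquad \rho(b,a)=\rho(b,c)=0 .
\end{equation}
We denote the operators of a representation by the same letters.

The classification and complete reducibility of representations of
$U_q({\rm sl}_2)$ (see [10, Chapter 2]) will be used in the following form.
{\it Let operators $e,f,K$ on a finite dimensional space satisfy
\begin{equation}\label{sl2}
KeK^{-1}=q^2e,\qquad KfK^{-1}=q^{-2}f,\qquad ef-fe=\m K/\m q .
\end{equation}
Then $K$ is diagonalizable. Each eigenvector $v\in\ker e$ of $K$ satisfies
$Kv=\pm q^{2j}v$ and $f^{2j+1}v=0$ for some $j\in\frac12\Z_{\ge0}$. As $v$
runs over any eigenbasis of $\ker e$, the vectors $v,fv,\dots,f^{2j}v$
form a basis of the space.}

\sect{3. THE DEFINING RELATIONS IN TERMS OF SHIFT OPERATORS}

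A {\it shift system} in an associative algebra consists of commuting
invertible elements $X,Y$ and four elements $S_{\ve\delta}$,
$\ve,\delta=\pm1$, such that all $\m{q^nX}$ and $\m{q^nY}$, $n\in\Z$, are
invertible and
$$
XS_{\ve\delta}=q^\ve S_{\ve\delta}X,\qquad
YS_{\ve\delta}=q^\delta S_{\ve\delta}Y .
$$
With a shift system we associate the elements
\begin{equation}\label{abc}
a=\p X,\qquad c=\p Y,\qquad
b=\sum_{\ve,\delta}S_{\ve\delta}\,\m X^{-1}\m Y^{-1},
\end{equation}
and also $N_{\ve\delta}=S_{-\ve,-\delta}S_{\ve\delta}$ and
$Z_{\ve\delta}=\p{qX^\ve Y^\delta}$. All $N_{\ve\delta}$ and
$Z_{\ve\delta}$ commute with $X$ and $Y$.
\medskip

{\bf Proposition 1.} {\it The elements \eqref{abc} satisfy \eqref{rel} if
and only if

{\rm (A)} each of $S_{++},S_{--}$ commutes with each of $S_{+-},S_{-+}$, and

{\rm (B)} $N_{\ve\delta}=P(Z_{\ve\delta})$ for all $\ve,\delta$, where
$P(t)=t^2+\alpha t+\beta$ and the elements $\alpha,\beta$ commute with
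each other and with the shift system.}
\medskip

{\sl Proof.} The relations $ac=ca$ and $\rho(a,b)=\rho(c,b)=0$ hold for
every shift system, by \eqref{conic}. In $b^2a-\p q\,bab+ab^2$ move $X$ and
$Y$ to the right. The product $S_{\ve'\delta'}S_{\ve\delta}$ acquires the
coefficient
$$
\frac{\p X-\p q\p{q^\ve X}+\p{q^{\ve+\ve'}X}}
{\m{q^\ve X}\m{q^\delta Y}\m X\m Y}.
$$
By \eqref{trig}, the numerator is $0$ for $\ve'=\ve$ and
$-\ve\m q\m{q^\ve X}$ for $\ve'=-\ve$. Hence $\rho(b,a)=0$ reads
$$
\sum_{\ve,\delta,\delta'}\ve\,S_{-\ve,\delta'}S_{\ve\delta}\,
\m X^{-1}\m{q^\delta Y}^{-1}=\m q\p X\m Y .
$$
Conjugation by $Y$ multiplies a term by $q^{\delta+\delta'}$, so this
equation splits into three. The two with $\delta'=\delta$ say that
$S_{+\delta}$ commutes with $S_{-\delta}$. In the third we use
$$
Z_{+\delta}-Z_{-\delta}=\delta\m X\m{q^\delta Y},\qquad
\sum_\delta\delta\,(Z_{+\delta}+Z_{-\delta})=\m q\p X\m Y .
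$$
In terms of $M_{\ve\delta}=N_{\ve\delta}-Z_{\ve\delta}^2$, it becomes the
first of the equations
\begin{equation}\label{slopes}
\frac{M_{++}-M_{-+}}{Z_{++}-Z_{-+}}=\frac{M_{+-}-M_{--}}{Z_{+-}-Z_{--}},
\qquad
\frac{M_{++}-M_{+-}}{Z_{++}-Z_{+-}}=\frac{M_{-+}-M_{--}}{Z_{-+}-Z_{--}} .
\end{equation}
By symmetry, $\rho(b,c)=0$ says that $S_{\ve+}$ commutes with $S_{\ve-}$
and that the second equation holds. Thus \eqref{rel} is equivalent to (A)
and \eqref{slopes}. Clearly (B) implies \eqref{slopes}.

Conversely, assume (A) and \eqref{slopes}. The four points
$(Z_{\ve\delta},M_{\ve\delta})$ form a quadrilateral whose opposite sides
have equal slopes; we show that it is flat. Let $\alpha$ and $\alpha'$ be
the two slopes in \eqref{slopes}. Then
$$
\alpha\sum\ve\delta\,Z_{\ve\delta}=\sum\ve\delta\,M_{\ve\delta}
=\alpha'\sum\ve\delta\,Z_{\ve\delta},
$$
and $\sum\ve\delta\,Z_{\ve\delta}=\p q\m X\m Y$ is invertible. So
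$\alpha=\alpha'$, and $\beta=M_{\ve\delta}-\alpha Z_{\ve\delta}$ is
independent of $\ve,\delta$. This gives $N_{\ve\delta}=P(Z_{\ve\delta})$.

The elements $\alpha,\beta$ commute with $X,Y$. For $S=S_{\ve\delta}$ we
have $SN_{\ve\delta}=N_{-\ve,-\delta}S$ and
$SZ_{\ve\delta}=Z_{-\ve,-\delta}S$. Moreover, $S$ commutes with
$Z_{-\ve,\delta}$ and, by (A), with $N_{-\ve,\delta}$. Therefore
$$
[S,\alpha]Z_{\ve\delta}+[S,\beta]=0=[S,\alpha]Z_{-\ve,\delta}+[S,\beta].
$$
As $Z_{\ve\delta}-Z_{-\ve,\delta}$ is invertible,
$[S,\alpha]=[S,\beta]=0$. Finally, $\alpha$ commutes with $\beta$ because
$\beta$ is expressed through the shift system. \done

{\sl Remark.} Although we shall not need it, the homomorphism of
[2, Theorem 2] is an instance of the ``if'' part, whose proof is valid for
all $q\ne0,\pm1$. Its target is generated by two commuting copies
$e_i,f_i,q^{\pm H_i}$ of $U_q({\rm sl}_2)$ (with $K=q^{2H_i}$), the
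inverses of all $\p{q^{H_1\pm H_2+n}}$, and invertible central elements
$x_i$ with $\m q^2e_if_i=\p{x_i^2/q}-\p{q^{2H_i-1}}$. Take
$X=\ii q^{H_1+H_2}$, $Y=\ii q^{H_1-H_2}$ and
\begin{align*}
S_{++}&=-\m q\,e_1\p{x_2q^{H_1}}, & S_{--}&=\m q\,f_1\p{x_2q^{-H_1}},\\
S_{+-}&=\m q\,e_2\p{x_1q^{H_2}}, & S_{-+}&=-\m q\,f_2\p{x_1q^{-H_2}}.
\end{align*}
Then (A) is evident, \eqref{trig} gives (B) with
$P(t)=(t+\p{x_1^2/q})(t-\p{x_2^2/q})$, and \eqref{abc} turns into
formulas (24), (25) of [2].

\sect{4. REPRESENTATIONS OF THE CLASSICAL AND NONCLASSICAL TYPES}

Let $j,j'\in\frac12\Z_{\ge0}$ and $\xi,\eta\in\C$ satisfy
\begin{equation}\label{adm}
\xi^2=\eta^2=-1,\qquad\mbox{or}\qquad
\xi^2=\eta^2=1\ \mbox{ and }\ j+j'\notin\Z .
\end{equation}
Put $u(k)=\m{q^{j-k}}\m{\xi q^{j'-k}}$ and
$u'(l)=\m{q^{j'-l}}\m{\xi q^{j-l}}$. On the space with basis $v_{k,l}$,
where $k=-j,-j+1,\dots,j$ and $l=-j',-j'+1,\dots,j'$, define
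\begin{equation}\label{model}
\begin{aligned}
Xv_{k,l}&=\xi q^{k+l}v_{k,l}, &\quad
S_{++}v_{k,l}&=u(k)v_{k+1,l}, &\quad
S_{--}v_{k,l}&=u(-k)v_{k-1,l},\\
Yv_{k,l}&=\eta q^{k-l}v_{k,l}, &
S_{+-}v_{k,l}&=u'(l)v_{k,l+1}, &
S_{-+}v_{k,l}&=u'(-l)v_{k,l-1}.
\end{aligned}
\end{equation}
By \eqref{adm}, this is a shift system, and a coefficient vanishes exactly
when its step would leave the rectangle of indices. Condition (A) is
evident. Let
\begin{equation}\label{P}
P(t)=(t-\xi\eta\p{q^{2j+1}})(t-\xi\eta^{-1}\p{q^{2j'+1}}).
\end{equation}
The first identity in \eqref{trig} gives
\begin{equation}\label{uu}
u(k)u(-k-1)=P(\xi\eta\p{q^{2k+1}}),\qquad
u'(l)u'(-l-1)=P(\xi\eta^{-1}\p{q^{2l+1}}),
\end{equation}
which is (B). So \eqref{abc} defines a representation
$T^{\xi,\eta}_{jj'}$ of $\U$.

Multiplying $v_{k,l}$ by $(-1)^{j+j'-k-l}$ changes only the sign of $b$.
Up to this sign, the relabellings $(k,l)\to(l,k)$ and $(k,l)\to(-k,-l)$
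transform the formulas for $T^{\xi,\eta}_{jj'}$ into those for
$T^{\xi,1/\eta}_{j'j}$ and $T^{1/\xi,1/\eta}_{jj'}$. Hence, up to
equivalence, two cases remain.
\medskip

(a) {\it Classical type:} $\xi=\eta=\ii$. We put
$R_{jj'}=T^{\ii,\ii}_{jj'}$.

(b) {\it Nonclassical type:} $\xi,\eta=\pm1$, $j+j'\notin\Z$, $j>j'$. The
involution $v_{k,l}\mapsto v_{-k,-l}$ commutes with $a,b,c$. Its
eigenspaces give a decomposition
$T^{\xi,\eta}_{jj'}=R^{(\xi,\eta,+)}_{jj'}\oplus R^{(\xi,\eta,-)}_{jj'}$.
\medskip

\noindent
These are the representations of [2]. Indeed, with $\ii^s=\exp(\pi\ii s/2)$,
the basis $\ii^{l-k}v_{k,l}$ of $T^{\ii,\ii}_{jj'}$ gives formulas
(31)--(33) there, and the basis $\ii^{k+l}v_{k,l}$ of $T^{1,1}_{jj'}$ gives
(40)--(42). The nonclassical representations of [2] are the two summands of
the latter representation, with $I_{21}$ and $I_{43}$ multiplied by
arbitrary signs. They agree with (b) up to the labelling of the third
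sign.\footnote{We use this description because constant factors are
misprinted in the boundary formulas of the arXiv version of [2]. For
$j=\frac12$, $j'=0$, its formula (53) gives $I_{32}=\pm\ii/\m{q^{1/2}}$,
whereas the relations require $\pm1/\m{q^{1/2}}$.}
\medskip

{\bf Theorem 1.} {\it The representations $R_{jj'}$ and
$R^{(\xi,\eta,\pm)}_{jj'}$ are irreducible and pairwise nonequivalent.}
\medskip

{\sl Proof.} Put $w_{k,l}=v_{k,l}$ in case (a) and
$w_{k,l}=v_{k,l}\pm v_{-k,-l}$ in case (b). The eigenvalues
$\p{\xi q^{k+l}}$, $\p{\eta q^{k-l}}$ of $a,c$ determine $(k,l)$ in case
(a). In case (b) they determine $\pm(k,l)$, because exactly one of $j,j'$
is an integer and so $\pm(l,k)$ is not an index. Thus the joint
eigenspaces of $a,c$ are the lines $\C w_{k,l}$, and any invariant
subspace is a sum of such lines. The vector $bw_{k,l}$ is a combination,
with nonzero coefficients, of the $w_{k',l'}$ for all neighbours $(k',l')$
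of $(k,l)$ in the rectangle. These vectors lie on different lines: in case
(b) two neighbours cannot be opposite, since their values of $k'+l'$
differ by an even integer while $2(k'+l')$ is odd. The rectangle is
connected, so the representation is irreducible.

The joint spectrum of $a,c$ determines $\xi,\eta$, the largest value
$j+j'$ of $k+l$, and the accompanying value $j-j'$ of $k-l$. In case (b),
the matrix of $b$ has exactly one nonzero diagonal entry, at
$|k|+|l|=\frac12$, and it changes sign with the third index. So the trace
of $b$ determines that index. \done

\sect{5. PROPERTIES OF REPRESENTATIONS OF $\U$}

Let $V$ be the space of an arbitrary finite dimensional representation.
Denote by $\Omega$ the set of nonzero complex numbers outside
$\pm q^{\Z}$. Thus $x\in\Omega$ means $x^2\notin q^{2\Z}$.
\medskip

{\bf Lemma 1.} {\it Every eigenvalue of $a$ or $c$ has the form $\p x$
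with $x\in\Omega$.}
\medskip

{\sl Proof.} By symmetry it suffices to consider $a$. If the claim fails,
there is $x\in\pm q^\Z$ such that $\p x$ is an eigenvalue and $\p{qx}$ is
not, since the spectrum is finite. Let $av=\p xv$, $v\ne0$. By
\eqref{conic}, the relation $\rho(a,b)=0$ gives
$(a-\p{qx})(a-\p{x/q})bv=0$, so $abv=\p{x/q}bv$.

For a polynomial $h$ in the variable $t=\p z$ put
$$
Dh=\frac{\m{z/x}\,h(\p{qz})+\m{zx}\,h(\p{z/q})}{\m z}.
$$
By \eqref{trig} and \eqref{conic},
$$
D(1)=\p x,\qquad D(t)=\p{x/q}\,t,\qquad
D(t^{n+2})=\p q\,t\,D(t^{n+1})-(t^2+\m q^2)D(t^n).
$$
Since $\rho(b,a)=0$, the vectors $ab^nv$ obey the same recursion with $b$
in place of $t$. Hence $Dh$ is a polynomial in $t$, and
$a\,h(b)v=(Dh)(b)v$.

Let $h$ be the monic polynomial of least degree with $h(b)v=0$. It is not
constant, and it divides $Dh$ and $D(th)$. So the Laurent polynomial
$g(z)=h(\p z)$ divides
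$$
D(th)-\p{z/q}\,Dh=\m q\m{z/x}\,g(qz).
$$
Let $\mu(z)$ be the order of vanishing of $g$ at $z$. We obtain
$\mu(z)\le\mu(qz)$ for $z\ne\pm x$, and $\mu(z)\le\mu(qz)+1$ for $z=\pm x$.
As $g$ has finitely many zeros, a progression $zq^\Z$ containing a zero
must contain $x$ or $-x$, and it cannot contain both. It is therefore
$\sigma q^\Z$ with $\sigma=\pm1$, and the sequence $\mu(\sigma q^n)$
decreases only once, by one. So this sequence equals $1$ on a nonempty
interval and $0$ elsewhere. It is even in $n$, because $g(z)=g(1/z)$.
Hence $\mu(\sigma)=1$. But $\mu(\sigma)$ is even, since
$\p z-2\sigma=(z-\sigma)^2/z$. This is a contradiction. \done

The {\it double} of $V$ is the space $\hat V=V\oplus V$, on which the
generators act by
$$
\begin{pmatrix}a&0\\0&a\end{pmatrix},\qquad
\begin{pmatrix}0&b\\b&0\end{pmatrix},\qquad
\begin{pmatrix}c&0\\0&c\end{pmatrix}.
$$
It is the direct sum of $V$, realized on the vectors $(v,v)$, and of the
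representation obtained from $V$ by $b\to-b$, realized on the vectors
$(v,-v)$.
\medskip

{\bf Lemma 2.} {\it The generators act on $\hat V$ by formulas \eqref{abc}
for some shift system.}
\medskip

{\sl Proof.} Inversion fixes none of the classes $xq^{2\Z}$ in $\Omega$.
Choose one class from each pair of mutually inverse classes, and let
$\Lambda$ be their union. Then each of the sets $\Lambda$ and
$q\Lambda=q^{-1}\Lambda$ contains exactly one of $x,x^{-1}$ for every
$x\in\Omega$.

For $r=0,1$ define an operator $X_r$ on $V$ as follows. By Lemma 1, each
eigenvalue of $a$ is $\p x$ for a unique $x\in q^r\Lambda$. On its
generalized eigenspace put $X_r=\frac12(a+\sqrt{a^2-4})$, where the square
root is given by the binomial series and has the eigenvalue $\m x\ne0$.
Then $X_r$ is a polynomial in $a$, its spectrum lies in $q^r\Lambda$, and
$\p{X_r}=a$. Put $X=X_0\oplus X_1$, and construct $Y$ from $c$ in the same
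way. The operators $X,Y$ commute and have spectra in $\Omega$.

Let $L$ and $R$ be the left and right multiplications by $X$ on the space
of off-diagonal block matrices. By \eqref{conic} and the identity
$\p L-\p w=L^{-1}(L-w)(L-w^{-1})$, the relation $\rho(a,b)=0$ on $\hat V$
means that
$$
(L-(qR)^{-1})\,(L-(q^{-1}R)^{-1})\,(L-qR)\,(L-q^{-1}R)\,b=0 .
$$
On each of the two off-diagonal blocks, the commuting operators $L$ and
$q^{\pm1}R$ have their spectra in the same set $q^r\Lambda$. This set is
disjoint from its inverse, so the first two factors are invertible and can
be cancelled. Thus $b$ is a sum of eigenvectors of conjugation by $X$, with
eigenvalues $q^{\pm1}$. The same holds for $Y$, and the two conjugations
commute. Hence $b=\sum b_{\ve\delta}$, where $b_{\ve\delta}$ has the
eigenvalues $q^\ve,q^\delta$. Take
$S_{\ve\delta}=b_{\ve\delta}\m X\m Y$. \done

\sect{6. THE CLASSIFICATION THEOREM AND COMPLETE REDUCIBILITY}

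{\bf Theorem 2.} {\it Let $q$ not be a root of unity. Then every finite
dimensional representation of $\U$ is equivalent to a direct sum of
representations $R_{jj'}$ and $R^{(\xi,\eta,\pm)}_{jj'}$. In particular, it
is completely reducible, and if it is irreducible, then it is equivalent
to exactly one of them.}
\medskip

{\sl Proof.} A subrepresentation of a direct sum of irreducible
representations is equivalent to the sum of some of them. By section 4,
it is therefore enough to show that $\hat V$ is a direct sum of
representations $T^{\xi,\eta}_{jj'}$. Decompose $\hat V$ into summands
which are indecomposable under the shift system of Lemma 2, and let $W$ be
one of them. On $W$ put
$$
(E_1,F_1,K_1)=(S_{++},S_{--},XY),\qquad
(E_2,F_2,K_2)=(S_{+-},S_{-+},XY^{-1}).
$$
By Proposition 1, the two triples commute with each other, and
$$
K_iE_i=q^2E_iK_i,\quad K_iF_i=q^{-2}F_iK_i,\quad
F_iE_i=P(\p{qK_i}),\quad E_iF_i=P(\p{q^{-1}K_i}).
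$$

We first factor $P$. Let $(x,y)$ be a joint eigenvalue of $X,Y$, and put
$\kappa_1=xy$, $\kappa_2=x/y$. Since $W$ is indecomposable, $\alpha$ and
$\beta$ have single eigenvalues $\alpha_0$ and $\beta_0$, and the spectrum
of $K_i$ lies in $\kappa_iq^{2\Z}$; otherwise generalized eigenspaces would
split $W$. So the spectra of $\p{q^{\pm1}K_i}$ lie in the set $\Sigma_i$
of numbers $\p{q^{2n+1}\kappa_i}$, $n\in\Z$. The sets $\Sigma_1$ and
$\Sigma_2$ are disjoint, because neither $\kappa_1\kappa_2=x^2$ nor
$\kappa_1/\kappa_2=y^2$ belongs to $q^{2\Z}$.

Taking determinants in $K_iE_i=q^2E_iK_i$ shows that $E_i$ is singular,
and hence so is $P(\p{qK_i})$. Therefore $t^2+\alpha_0t+\beta_0$ has one
root in $\Sigma_1$ and the other in $\Sigma_2$. As these roots are
distinct, the binomial series gives a square root of $\alpha^2-4\beta$,
and
$$
P(t)=(t-\gamma_1)(t-\gamma_2),
$$
where $\gamma_i$ is a polynomial in $\alpha,\beta$ whose only eigenvalue
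lies in $\Sigma_i$.

We may now define
$$
e_i=E_i(\gamma_{3-i}-\p{qK_i})^{-1}=(\gamma_{3-i}-\p{q^{-1}K_i})^{-1}E_i,
\qquad f_i=\m q^{-2}F_i .
$$
Then
\begin{equation}\label{cas}
\m q^2f_ie_i=\gamma_i-\p{qK_i},\qquad
\m q^2e_if_i=\gamma_i-\p{q^{-1}K_i}.
\end{equation}
Subtracting, we see that $(e_i,f_i,K_i)$, $i=1,2$, are two commuting
triples satisfying \eqref{sl2}.

It remains to identify $W$. The operators $X^2=K_1K_2$ and
$Y^2=K_1K_2^{-1}$ are diagonalizable and invertible, so $X$ and $Y$ are
diagonalizable. Choose a basis of $\ker e_1\cap\ker e_2$ consisting of
joint eigenvectors of $X,Y$. Apply the statement of section 2 to the
second triple on $\ker e_1$, and then to the first triple on $W$. Each
chosen vector $v$ satisfies $K_1v=\pm q^{2j}v$ and $K_2v=\pm q^{2j'}v$
with independent signs, and the vectors $f_1^rf_2^sv$, $0\le r\le2j$,
$0\le s\le2j'$, taken for all $v$, form a basis of $W$. By \eqref{cas},
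$\gamma_iv=\p{qK_i}v$. Hence $\gamma_1,\gamma_2$ are scalars on the span
of the vectors arising from one $v$, and this span is invariant under the
shift system. Since $W$ is indecomposable, there is only one $v$.

Write $Xv=\xi q^{j+j'}v$ and $Yv=\eta q^{j-j'}v$. Both $\xi\eta$ and
$\xi/\eta$ are signs, so $\xi^2=\eta^2=\pm1$. Together with
$\xi q^{j+j'}\in\Omega$, this is condition \eqref{adm}. The values of
$\gamma_1,\gamma_2$ show that $P$ is the polynomial \eqref{P}. Since $F_1$
and $F_2$ commute, we can choose nonzero multiples $v_{k,l}$ of
$F_1^{j-k}F_2^{j'-l}v$ on which $X,Y,F_1,F_2$ act as in \eqref{model}. The
vectors $E_1v_{k,l}$ and $E_2v_{k,l}$ are multiples of $v_{k+1,l}$ and
$v_{k,l+1}$, and vanish for $k=j$ and $l=j'$, respectively. By
$F_iE_i=P(\p{qK_i})$ and \eqref{uu}, the coefficients are $u(k)$ and
$u'(l)$. Thus $W$ carries the representation $T^{\xi,\eta}_{jj'}$. \done

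\sect{REFERENCES}

\begin{enumerate}\setlength{\itemsep}{0pt}
\item[{[1]}] A. M. Gavrilik and A. U. Klimyk, {\it $q$-Deformed orthogonal
and pseudo-orthogonal algebras and their representations}, Lett. Math.
Phys. {\bf 21} (1991), 215--220.

\item[{[2]}] M. Havl\'\i\v cek, A. U. Klimyk and S. Po\v sta, {\it
Representations of the $q$-deformed algebra $U'_q({\rm so}_4)$},
arXiv:math/0102036.

\item[{[3]}] M. Havl\'\i\v cek and S. Po\v sta, {\it On the classification
of irreducible finite-dimensional representations of $U'_q({\rm so}_3)$
algebra}, J. Math. Phys. {\bf 42} (2001), 472--500.

\item[{[4]}] N. Z. Iorgov, {\it Complete reducibility of representations
of the algebra $U'_q({\rm so}_3)$}, Methods Funct. Anal. Topology {\bf 5}
(1999), no.~2, 22--28.

\item[{[5]}] N. Z. Iorgov and A. U. Klimyk, {\it Classification theorem on
irreducible representations of the $q$-deformed algebra
$U'_q({\rm so}_n)$}, Int. J. Math. Math. Sci. (2005), no.~2, 225--262.

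\item[{[6]}] H. Wenzl, {\it On representations of $U'_q{\rm so}_n$},
arXiv:1805.06268.

\item[{[7]}] H. Watanabe, {\it Classical weight modules over
$\imath$quantum groups}, arXiv:1912.11157.

\item[{[8]}] K. Hikami, {\it DAHA and skein algebra on surface:
double-torus knots}, arXiv:1901.02743.

\item[{[9]}] T. H. Koornwinder, {\it The relationship between Zhedanov's
algebra $AW(3)$ and the double affine Hecke algebra in the rank one case},
SIGMA {\bf 3} (2007), Paper 063.

\item[{[10]}] J. C. Jantzen, {\it Lectures on Quantum Groups}, Graduate
Studies in Mathematics 6, Amer. Math. Soc., Providence, 1996.
\end{enumerate}

\end{document}
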